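\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tutte}{T}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\we}{\widetilde{e}}
\newcommand{\lev}{\overleftarrow{e}}
\newcommand{\rev}{\overrightarrow{e}}

\title{Arbitrary Triangulations of Cosmological Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52B20, 52B05, 05A15, 05C31}
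\keywords{Cosmological polytopes, triangulations, dissections, markers, Tutte polynomials}

\begin{document}

\begin{abstract}
Benjes, Ferry and Schr\"oter showed that the maximal simplices in a good triangulation of a cosmological polytope are in bijection with certain decorations of the underlying graph. A good triangulation is regular, uses every lattice point and contains the standard simplex. We remove all three hypotheses, and also the requirement that cells meet face to face. To each decoration we attach an explicit point, its marker, and we prove that every full-dimensional lattice polytope inside the cosmological polytope contains exactly as many markers as its normalized volume. Thus the same decorations enumerate the simplices of every unimodular triangulation, and the cells of every lattice dissection counted with their volumes. We determine exactly when the original bijection remains valid. Finally, we find the smallest size of a lattice triangulation and show that the $h$-polynomial of every smallest one is a specialization of the Tutte polynomial.
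\end{abstract}

\maketitle

\section{Introduction}
\noindent
For some polytopes built from graphs, a single family of combinatorial objects enumerates the simplices of all triangulations at once. The model case is the root polytope of a bipartite graph, where Postnikov showed that degree vectors of spanning trees have this property \cite[Section~12]{Postnikov}. In this article we prove a result of this kind for the cosmological polytope $\cC_G$ of a graph $G$ with $n$ nodes and $m$ edges. Arkani-Hamed, Benincasa and Postnikov \cite{ABP} introduced this polytope because its canonical form computes the contribution of $G$ to a cosmological wavefunction, and that form can be evaluated on any decomposition into simplices. K\"uhne and Monin \cite{KM} described the faces of $\cC_G$. Juhnke, Solus and Venturello \cite{JSV} constructed unimodular triangulations from Gr\"obner bases, and Bruckamp et al.\ \cite{BGJLS} used them to compute $h^\ast$-polynomials for multitrees and multicycles. More recent work triangulates the dual polytope \cite{BDFJ} and realizes $\cC_G$ as the root polytope of a directed graph \cite{AFGV,FG}.

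The closest earlier work is that of Benjes, Ferry and Schr\"oter \cite{BFS}. They call a triangulation of $\cC_G$ \emph{good} if it is regular, uses all lattice points and has the standard simplex as a cell. Their main theorem \cite[Theorem~2.10]{BFS} states that the maximal simplices of a good triangulation correspond bijectively to the \emph{decorations} of $G$, that is, to the choices of an oriented forest of double edges and a disjoint set of squiggly edges. From this they derive a Tutte polynomial formula for the $h^\ast$-polynomial. Their bijection reads the decoration off the vertices of a simplex, and for other unimodular triangulations this rule can fail even when $G$ is a single edge.

We replace the rule by a geometric one that needs no hypothesis. In Section~\ref{sec:markers} we assign a point of $\cC_G$ to each decoration and prove our main result, Theorem~\ref{thm:main}: \emph{every full-dimensional lattice polytope in $\cC_G$ contains exactly as many of these points as its normalized volume, and none on its boundary.} The idea of labelling simplices by marked points, and the word \emph{marker}, come from the work on bipartite root polytopes \cite{Postnikov,KP}. Katchalski and Meir \cite{KMeir} used perturbed points in a similar way to pierce all triangles of a planar point set. In a bipartite root polytope all maximal simplices have the same volume, whereas $\cC_G$ can contain empty simplices of different volumes. The new ingredient that handles them is a parity construction (Lemma~\ref{lem:parity}). The proof does not use the results of \cite{JSV} or \cite{BFS}.

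In Section~\ref{sec:dissections} we deduce the enumeration for all lattice dissections (Corollary~\ref{cor:dissection}). Theorem~\ref{thm:range} characterizes the dissections into empty simplices for which the rule of \cite{BFS} is a bijection. They include the good triangulations, and on them the two rules agree.

In Section~\ref{sec:small} we turn to the triangulations with the fewest simplices. If $G$ has no isolated nodes, they are smaller than the good ones by a factor of exactly $2^n$ (Theorem~\ref{thm:size}). Their common $h$-polynomial is another specialization of the Tutte polynomial (Theorem~\ref{thm:h}).

\section{Markers of decorations}\label{sec:markers}
\noindent
This section introduces the markers and proves that they measure the volume of every lattice polytope in $\cC_G$. We keep the notation of \cite{BFS}.

\begin{definition}
Let $G=(V,E)$ be a graph with nodes $V=\{1,\dots,n\}$, $n\ge1$, and $m$ edges. Loops, parallel edges and isolated nodes are allowed. For an edge $f=(u,v)$, with its ends in a fixed order, put
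\[
\we_f=e_u+e_v-e_f,\qquad \lev_f=e_u-e_v+e_f,\qquad \rev_f=-e_u+e_v+e_f
\]
in $\RR^V\times\RR^E=\RR^{n+m}$, and let $A_f=\{e_f,\we_f,\lev_f,\rev_f\}$. The \emph{cosmological polytope} $\cC_G$ is the convex hull of the set $A=\{e_u\mid u\in V\}\cup\bigcup_{f\in E}A_f$.
\end{definition}

\begin{remark}
The polytope has dimension $n+m-1$ and lies in the hyperplane $\sum x_i=1$. Its lattice points are the elements of $A$. Indeed, $|x_f|\le1$ on $\cC_G$, and a lattice point with $x_f=\pm1$ belongs to $A_f$. If all edge coordinates vanish, then the valid inequalities $x_u+\sum_{f\ni u}x_f\ge0$, with loops counted twice, force the point to be some $e_u$.
\end{remark}

We identify a lattice simplex with its vertex set $S\subseteq A$. It is \emph{maximal} if $S$ is a basis of $\RR^{n+m}$. Its normalized volume is then $\vol(S)=|\det S|$, and it is \emph{unimodular} if this number is one. The simplex is \emph{empty} if it has no lattice points other than its vertices. Every lattice polytope has a triangulation into empty simplices, obtained from any lattice triangulation by stellar subdivisions at the unused lattice points; see \cite{DRS} for background.

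\begin{definition}
A \emph{decoration} $\delta$ of $G$ consists of an acyclic set $D\subseteq E$ of \emph{double edges}, an \emph{orientation} $d_f\in\{\lev_f,\rev_f\}$ for each $f\in D$, and a set $W\subseteq E\setminus D$ of \emph{squiggly edges}.
\end{definition}

Each acyclic set $D$ belongs to $2^m$ decorations. Let $r$ be the rank of $G$ and $\Tutte_G$ its Tutte polynomial, so that $\Tutte_G(x,1)=\sum_{D\text{ acyclic}}(x-1)^{r-|D|}$. Then the number of decorations is $2^m\,\Tutte_G(2,1)$.

For a finite set $N$ of positive integers and $U\subseteq N$ we define $\xi(U)\in\RR^N$ by
\[
\xi(U)_i=\begin{cases}3^{-i}&\text{if } i\notin U,\\ 1-3^{-i}&\text{if } i\in U.\end{cases}
\]

\begin{definition}\label{def:marker}
Let $\delta$ be a decoration. Let $N\subseteq V$ consist of the smallest node of each connected component of $(V,D)$. Let $U(\delta)\subseteq N$ represent those components that contain an odd number of ends of squiggly edges, a loop having two ends. Put
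\[
p_\delta(t)=\sum_{f\in D}(e_f+d_f)+t\sum_{i\in N}\xi(U(\delta))_i\,e_i+t^2\Bigl(\sum_{f\in W}\we_f+\sum_{f\notin D\cup W}e_f\Bigr).
\]
Fix $\varepsilon>0$ so small that, for every decoration $\delta$ and every maximal simplex $S$, the signs of the coordinates of $p_\delta(t)$ in the basis $S$ are constant for $0<t\le\varepsilon$. The \emph{marker} $p_\delta$ is the positive multiple of $p_\delta(\varepsilon)$ whose entries sum to one.
\end{definition}

Such an $\varepsilon$ exists because only finitely many polynomials in $t$ are involved. Each marker is a convex combination of points of $A$, so it lies in $\cC_G$.

We will use the following observation repeatedly. Let $k$ be an integer and $I$ a nonempty finite set of positive integers.
\begin{equation}\label{eq:sign}
\parbox{0.85\textwidth}{The number $k+\sum_{i\in I}\pm3^{-i}$ has the sign of $k$ if $k\neq0$, and otherwise the sign of the summand with the smallest $i$.}
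\end{equation}

\begin{lemma}\label{lem:generic}
Let $B$ be a basis of $\RR^N$ whose members have the form $e_i$, $e_i-e_j$ or $e_i+e_j$, where $i=j$ is allowed in the last case. Then every coordinate function of $B$ is a positive multiple of a linear form with coefficients in $\{0,\pm1\}$. In particular, no coordinate of a point $\xi(U)$ in the basis $B$ is zero.
\end{lemma}
\begin{proof}
The coordinate function $\ell$ of $b\in B$ is determined up to a scalar by vanishing on $B\setminus\{b\}$. These conditions read $\ell_i=0$ or $\ell_i=\pm\ell_j$, and they remain true if every $\ell_i$ is replaced by its sign. This proves the first claim, and the second follows from \eqref{eq:sign}.
\end{proof}

The next lemma is the core of the argument. The description of the components and the determinant in its first part is classical.

\begin{lemma}\label{lem:parity}
Let $B$ be a basis of $\RR^N$ whose members have the form $e_i$ or $e_i+e_j$, with $i=j$ allowed. Let $H$ be the graph on $N$ with an edge $ij$ for each $e_i+e_j\in B$, and call $i$ a \emph{root} if $e_i\in B$.
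\begin{enumerate}
\item[(a)] Every component of $H$ is a tree with exactly one root, or has no root and exactly one cycle, which is odd. If $H$ has $c$ cycles, then $|\det B|=2^c$.
\item[(b)] For every choice of a parity for each component $K$, there is exactly one $U\subseteq N$ such that the numbers $|U\cap K|$ have these parities and $\xi(U)\in\cone B$.
\item[(c)] For a set $Y$ of edges of $H$ let $\partial Y$ be the set of nodes of odd degree in $Y$. For every $U_0\subseteq N$, exactly $|\det B|$ sets $Y$ satisfy $\xi(U_0\,\triangle\,\partial Y)\in\cone B$.
\end{enumerate}
\end{lemma}
\begin{proof}
The matrix of $B$ has one invertible block for each component, so we may assume that $H$ is connected. It has at least $|N|-1$ edges, while its edges and roots together number $|N|$. An even cycle would give a linear dependence. Removing a leaf that is not a root preserves $|\det B|$, and repeating this ends with a single root or an odd cycle, of determinant $1$ or $\pm2$. This proves (a).

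We prove (b) by induction on $|N|$. If $H$ is a single root, both subsets of $N$ give a point of the cone.

Next let $H$ be a cycle of odd length $k\ge1$ with nodes $i_0,\dots,i_{k-1}$ in cyclic order, where $i_0$ is the smallest and indices are read modulo $k$. The coordinate $\varphi_j$ of $\xi(U)$ at $e_{i_j}+e_{i_{j+1}}$ satisfies
\[
2\varphi_j=\sum_{s=0}^{k-1}(-1)^s\,\xi(U)_{i_{j+1+s}}\qquad(0\le j\le k-1).
\]
Let $z_j$ be the same sum for the indicator vector of $U$. Then $z_j\equiv|U|\pmod 2$, and $z_{j-1}+z_j$ equals $2$ if $i_j\in U$ and $0$ otherwise. By \eqref{eq:sign}, the sign of $\varphi_j$ is that of $z_j$ if $z_j\ne0$. If $z_j=0$, it is $(-1)^j$ when $i_0\notin U$ and $-(-1)^j$ when $i_0\in U$.

Suppose that all $\varphi_j$ are positive, so that all $z_j\ge0$. If $|U|$ is odd, then all $z_j\ge1$, and hence $U=N$. Let $|U|$ be even. If $i_0\in U$, then one of $z_0,z_{k-1}$ vanishes and the corresponding $\varphi_j$ is negative, a contradiction. So $i_0\notin U$. Then $z_j>0$ for all odd $j$, which forces $U=N\setminus\{i_0\}$. Conversely, $U=N$ gives $z_j=1$ for all $j$, and $U=N\setminus\{i_0\}$ gives $z_j=2$ for odd $j$ and $z_j=0$ for even $j$. In both cases all $\varphi_j$ are positive.

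In every other case $H$ has a leaf $u$ that is not a root. Let $v$ be its neighbour, $a=\min(u,v)$ and $b=\max(u,v)$. Delete $u$ and rename $v$ as $a$. This turns $B\setminus\{e_u+e_v\}$ into a basis $B'$ of $\RR^{N'}$, where $N'=N\setminus\{b\}$. The coordinate of $\xi(U)$ at $e_u+e_v$ is $\xi(U)_u>0$. Therefore $\xi(U)\in\cone B$ if and only if $\xi'\in\cone B'$, where $\xi'_a=\xi(U)_v-\xi(U)_u$ and the other entries of $\xi'$ are those of $\xi(U)$.

The entry $\xi'_a$ is never zero, and it has to be positive. It is positive precisely in the following cases:
\[
v\in U,\ u\notin U;\qquad\quad u,v\notin U\text{ and }v<u;\qquad\quad u,v\in U\text{ and }u<v.
\]
Let $U'\subseteq N'$ agree with $U$ outside $\{u,v\}$ and contain $a$ exactly in the first case. Only one of the other two cases is possible for the given $u$ and $v$. Hence $U\mapsto U'$ is a parity preserving bijection from the sets with $\xi'_a>0$ to all subsets of $N'$. In each of the three cases
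\[
\xi'=\xi(U')-3^{-b}e_a .
\]
Since $b>a$ and $b\notin N'$, observation \eqref{eq:sign} shows that every linear form with coefficients in $\{0,\pm1\}$ has the same sign at $\xi'$ and at $\xi(U')$. By Lemma~\ref{lem:generic}, $\xi'\in\cone B'$ if and only if $\xi(U')\in\cone B'$. Now (b) follows by induction.

Finally, as $H$ is connected, $Y\mapsto\partial Y$ is a linear map over $\mathbb{F}_2$ onto the even subsets of $N$. Its kernel is the cycle space, which has $2^c$ elements. So $U_0\triangle\partial Y$ runs $2^c$ times through each set with the parity of $U_0$, and (c) follows from (a) and (b).
\end{proof}

\begin{remark}
The lemma also provides markers for the edge polytope $\conv\{e_i+e_j\mid ij\text{ an edge}\}$ of a connected non-bipartite graph on $N$. A maximal simplex with $c$ cycles has normalized volume $2^{c-1}$, and by (b) its cone contains $\xi(U)$ for exactly $2^{c-1}$ sets $U$ of odd size. Hence the volume of the edge polytope is the number of odd sets $U$ for which $\xi(U)$ lies in its cone.
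\end{remark}

We now describe an empty maximal simplex $S$ of $\cC_G$. It meets every $A_f$, since it spans $\RR^{n+m}$. For $f=(u,v)$ the points $e_f$, $e_u$ and $e_v$ are the midpoints of the pairs $\{\lev_f,\rev_f\}$, $\{\we_f,\lev_f\}$ and $\{\we_f,\rev_f\}$. So $S$ contains none of these pairs, except that $\lev_f=\rev_f=e_f$ is a single point if $f$ is a loop. This leaves three types of edges. We call $f$
\begin{itemize}
\item \emph{single} if $S\cap A_f$ is one point,
\item \emph{double}, with orientation $d_f$, if $S\cap A_f$ consists of $e_f$ and a second point $d_f\in\{\lev_f,\rev_f\}$,
\item \emph{crossing} if $S\cap A_f=\{e_f,\we_f\}$.
\end{itemize}
Loops are single. We write $D(S)$ and $X(S)$ for the sets of double and crossing edges, and $V(S)=\{u\in V\mid e_u\in S\}$. The vectors $d_f-e_f=\pm(e_u-e_v)$ for $f\in D(S)$ are linearly independent, so $D(S)$ is acyclic.

\begin{lemma}\label{lem:coord}
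Let $S$ be an empty maximal simplex and $\delta$ a decoration with $D\subseteq D(S)$, where the orientations agree. Let $\pi\colon\RR^V\to\RR^N$ send $e_u$ to $e_i$, where $i$ is the smallest node in the component of $u$ in $(V,D)$. Then the vectors
\[
\pi(e_u)\ \ (u\in V(S)),\qquad \pi(\we_f+e_f)\ \ (f\in X(S)),\qquad \pi(d_f-e_f)\ \ (f\in D(S)\setminus D)
\]
form a basis $B$ of $\RR^N$ with $|\det B|=\vol(S)$. The coordinates $\mu_u,\mu_f$ of $\xi(U(\delta))$ in this basis are nonzero, and the coordinates of $p_\delta(t)$ in the basis $S$ are as follows.
\begin{enumerate}
\item[(i)] For $f\in D$, they are $1+O(t)$ at $e_f$ and at $d_f$.
\item[(ii)] For a single edge $f$, the coordinate at its point is $t^2$ if the conditions $\we_f\in S$ and $f\in W$ are both true or both false, and $-t^2$ otherwise.
\item[(iii)] For $u\in V(S)$, the coordinate at $e_u$ is $\mu_ut+O(t^2)$.
\item[(iv)] For $f\in X(S)$, they are $\mu_ft+O(t^2)$ at $e_f$ and at $\we_f$.
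\item[(v)] For $f\in D(S)\setminus D$, they are $\mu_ft+O(t^2)$ at $d_f$ and $-\mu_ft+O(t^2)$ at $e_f$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the matrix of $S$, replace $\we_f$ by $\we_f+e_f$ for each crossing edge and $d_f$ by $d_f-e_f$ for each double edge. The new columns and the columns $e_u$ lie in $\RR^V$. There is one further column for each edge $f$, and its $E$-part is $\pm e_f$. Hence the columns in $\RR^V$ form a basis $B_0$ of $\RR^V$ with $|\det B_0|=\vol(S)$. The map $\pi$ sends $\ZZ^V$ onto $\ZZ^N$, and the vectors $d_f-e_f$ with $f\in D$ are a lattice basis of its kernel. Thus $B$ is a basis and $|\det B|=\vol(S)$. Lemma~\ref{lem:generic} applies to $B$, so the numbers $\mu_u,\mu_f$ are nonzero.

The constant term of $p_\delta(t)$ has coordinate $1$ at $e_f$ and $d_f$ for $f\in D$, and $0$ elsewhere. The coefficient of $t$ lies in $\RR^V$, so it is a combination of $B_0$. Applying $\pi$ shows that its coefficients outside $\ker\pi$ are the $\mu_u$ and $\mu_f$. This gives (i) and (iii)--(v). Statement (ii) follows by comparing the entries at $f$.
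\end{proof}

We can now say precisely which markers an empty simplex contains.

\begin{proposition}\label{prop:empty}
Let $S$ be an empty maximal simplex. A marker $p_\delta$ lies in $\conv S$ if and only if
\begin{enumerate}
\item $\delta$ and $S$ have the same oriented double edges,
\item a single edge $f$ of $S$ is squiggly in $\delta$ exactly when $\we_f\in S$, and
\item $\xi(U(\delta))\in\cone B$, for the basis $B$ of Lemma~\ref{lem:coord}.
\end{enumerate}
In this case $p_\delta$ is an interior point. Exactly $\vol(S)$ decorations satisfy these conditions.
\end{proposition}
\begin{proof}
Suppose that $p_\delta\in\conv S$. By the choice of $\varepsilon$ we may let $t$ tend to zero, and we find that $p_\delta(0)=\sum_{f\in D}(e_f+d_f)$ is a nonnegative combination of $S$. The linear form $\sum_{i\in V\cup E}x_i-\sum_{f\in D}x_f$ vanishes at $p_\delta(0)$. On $A$ it is nonnegative, and it vanishes only at $e_f,\lev_f,\rev_f$ for $f\in D$. So only these points occur in the combination, and for each $f$ at most one of $\lev_f,\rev_f$ does. The vectors $e_u-e_v$ for $(u,v)\in D$ are linearly independent. Comparing $V$-parts therefore shows that $d_f$ has coefficient one, and then the entry at $f$ shows that $e_f$ has coefficient one. Hence $D\subseteq D(S)$, and the orientations agree.

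Thus Lemma~\ref{lem:coord} applies both when $p_\delta\in\conv S$ and when (1) holds. It shows that no coordinate of $p_\delta$ vanishes. An edge in $D(S)\setminus D$ gives a negative coordinate by (v). If there is no such edge, all coordinates are positive exactly when (2) and (3) hold. This proves the first two claims.

A decoration satisfying (1) and (2) is determined by the set $Y=W\cap X(S)$, which is arbitrary. As $D=D(S)$, the basis $B$ is of the kind treated in Lemma~\ref{lem:parity}. The graph $H$ has the edge set $X(S)$, with each component of $(V,D)$ contracted to its smallest node. Moreover $U(\delta)=U_0\triangle\partial Y$, where $U_0$ comes from the single edges and does not depend on $Y$. By Lemma~\ref{lem:parity}(c), condition (3) holds for exactly $|\det B|=\vol(S)$ sets $Y$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be any graph and $P\subseteq\cC_G$ any lattice polytope of dimension $n+m-1$. Then no marker lies on the boundary of $P$, and
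\[
\vol(P)\ =\ \#\{\delta\mid \delta\text{ is a decoration of }G\text{ with }p_\delta\in P\}.
\]
\end{theorem}
\begin{proof}
Triangulate $P$ into empty simplices. By Proposition~\ref{prop:empty}, a marker in $P$ lies in the interior of a maximal simplex. It therefore lies in no other simplex and not on the boundary of $P$. Each maximal simplex $S$ contains the markers of $\vol(S)$ decorations, and these volumes add up to $\vol(P)$.
\end{proof}

For $P=\cC_G$ we recover the formula $\vol(\cC_G)=2^m\,\Tutte_G(2,1)$ of \cite[Corollary~4.14]{BFS}.

\section{Dissections into lattice polytopes}\label{sec:dissections}
\noindent
Here we apply Theorem~\ref{thm:main} to decompositions of $\cC_G$ and compare the outcome with the bijection of \cite{BFS}. A \emph{dissection} of $\cC_G$ is a finite collection of full-dimensional lattice polytopes, its \emph{cells}, which cover $\cC_G$ and have pairwise disjoint interiors. Cells need not meet face to face. The maximal simplices of a lattice triangulation form a dissection. The following is immediate from Theorem~\ref{thm:main}.

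\begin{corollary}\label{cor:dissection}
Let $\cT$ be any dissection of $\cC_G$. For every choice of squiggly edges and acyclic oriented double edges, a unique cell of $\cT$ contains the corresponding marker. Each cell $P$ arises from exactly $\vol(P)$ choices. In particular, if all cells are unimodular simplices, then this is a bijection between the decorations of $G$ and the cells of $\cT$.
\end{corollary}

For an empty maximal simplex $S$, let $\delta(S)$ be the decoration with the oriented double edges of $S$ and the squiggly edges $\{f\mid\we_f\in S\}$. This is the rule used in \cite{BFS}.

\begin{example}\label{ex:edge}
Let $G$ be a single edge $f=(1,2)$. Then $\cC_G$ is a triangle with four unimodular triangulations, of which one is good. Another one has the cells
\[
\{e_f,\lev_f,e_1\},\quad\{e_f,\rev_f,e_2\},\quad S_1=\{e_f,\we_f,e_1\},\quad S_2=\{e_f,\we_f,e_2\}.
\]
Here $\delta(S_1)=\delta(S_2)$, so the rule $S\mapsto\delta(S)$ is not injective. The markers do separate the two cells. The decoration with $D=W=\emptyset$ has $\xi=(\frac13,\frac19)$, and its marker lies in $S_1$. The one with $W=\{f\}$ has $\xi=(\frac23,\frac89)$, and its marker lies in $S_2$. Exchanging the two nodes swaps $S_1$ and $S_2$ but fixes these two decorations. So some choice that breaks the symmetry, such as our numbering of the nodes, cannot be avoided.
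\end{example}

\begin{example}
Let $G$ be the three-cycle. The six points $e_f,\we_f$ form an empty simplex of volume two in which every edge is crossing. The only even set $U$ with $\xi(U)\in\cone B$ is $\{2,3\}$. Hence the simplex contains the markers with $D=\emptyset$ and $W=\{23\}$ or $W=\{12,13\}$.
\end{example}

We call a dissection \emph{crossing-free} if its cells are empty simplices without crossing edges. A triangulation that uses all lattice points and contains the standard simplex is crossing-free, whether it is regular or not. Indeed, for $f=(u,v)$ the segment $[e_f,\we_f]$ has the same midpoint as the face $[e_u,e_v]$ of the standard simplex. The converse fails, as three of the four triangulations in Example~\ref{ex:edge} are crossing-free. The next theorem therefore contains \cite[Theorem~2.10]{BFS}, and it gives the exact range in which that rule works.

\begin{theorem}\label{thm:range}
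Let $\cT$ be a dissection of $\cC_G$ into empty simplices. The map $S\mapsto\delta(S)$ is a bijection from $\cT$ to the decorations of $G$ if and only if $\cT$ is crossing-free. In this case every cell $S$ is unimodular and contains the marker $p_{\delta(S)}$.
\end{theorem}
\begin{proof}
If $S$ has no crossing edge, then $\delta(S)$ is the only decoration that satisfies conditions (1) and (2) of Proposition~\ref{prop:empty}. So $S$ is unimodular and contains $p_{\delta(S)}$. If this holds for all cells, then $S\mapsto\delta(S)$ is the inverse of the bijection in Corollary~\ref{cor:dissection}.

Conversely, suppose that the map is bijective. Then $|\cT|=\vol(\cC_G)$, so all cells are unimodular. Fix $f=(u,v)$ and let $Q=\cC_G\cap\{x_f\le0\}$. The segments from $\we_f$ to $e_f$, $\lev_f$ and $\rev_f$ meet the hyperplane $x_f=0$ within $[e_u,e_v]$. Hence $Q$ is the convex hull of $A\setminus\{e_f,\lev_f,\rev_f\}$, a full-dimensional lattice polytope. It contains $p_\delta$ exactly when $f$ is squiggly in $\delta$. By Theorem~\ref{thm:main} and the bijection, $\vol(Q)$ is the number of cells with the vertex $\we_f$. These cells cover $Q$, since $\we_f$ is the only point of $A$ with $x_f<0$. Comparing volumes, they are all contained in $Q$. So none of them has the vertex $e_f$, and $f$ is never crossing.
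\end{proof}

The half-open decomposition of \cite[Section~3]{BFS} extends to the same range. Using a point of visibility for it is suggested in \cite[Remark~3.8]{BFS}, and a marker serves this purpose.

\begin{proposition}
Let $\cT$ be a crossing-free dissection and $q$ the marker of the decoration with $D=W=\emptyset$. Remove from each cell $S$ the facets whose hyperplanes separate $S$ from $q$. The resulting half-open simplices partition $\cC_G$, and $S$ loses exactly one facet for each squiggly or double edge of $\delta(S)$.
\end{proposition}
\begin{proof}
Lemma~\ref{lem:coord} applies to $q$ and every cell $S$, with $N=V$. No coordinate of $q$ in the basis $S$ vanishes. Hence a point $x\in\cC_G$ belongs to the half-open simplex of $S$ if and only if $x+t(q-x)$ is interior to $S$ for all small $t>0$, and this holds for exactly one cell. The removed facets correspond to the negative coordinates of $q$. By (ii) and (v) there is one for each squiggly and each double edge. There are no others, because $\mu_u$ is the sum of the numbers $3^{-v}$ over the component of $u$ in $(V,D(S))$, and so is positive.
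\end{proof}

\section{$h$-polynomials of smallest triangulations}\label{sec:small}
\noindent
Unimodular triangulations have the largest possible number of cells. For the evaluation of canonical forms the opposite extreme is more useful, and we determine it in this section. An isolated node only turns $\cC_G$ into a pyramid, so from now on $G$ has no isolated nodes. The vertices of $\cC_G$ are then the points $\we_f,\lev_f,\rev_f$, and every other lattice point is the midpoint of two vertices.

Let $L\subseteq\ZZ^{n+m}$ be the sublattice of index $2^n$ with the basis $\{\we_f\mid f\in E\}\cup\{2e_u\mid u\in V\}$. The vertices of $\cC_G$ are
\begin{equation}\label{eq:root}
\we_f\qquad\text{and}\qquad 2e_u-\we_f\quad\text{for }f\in E\text{ and }u\text{ an end of }f.
\end{equation}
Up to scaling, these are the incidence coordinates of \cite{AFGV} and the root polytope realization of \cite{FG}.

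\begin{lemma}\label{lem:maxvol}
Every maximal lattice simplex in $\cC_G$ has volume at most $2^n$. If its vertices are vertices of $\cC_G$, then they form a basis of $L$ and the volume equals $2^n$.
\end{lemma}
\begin{proof}
In the chosen basis of $L$, each vector in \eqref{eq:root} has at most one entry $1$, at most one entry $-1$, and no other nonzero entries. These vectors thus form a totally unimodular matrix, which gives the second claim. The first follows because the determinant is multilinear and every lattice point is a convex combination of vertices.
\end{proof}

\begin{theorem}\label{thm:size}
Every dissection $\cT$ of $\cC_G$ into lattice simplices satisfies
\[
2^{m-n}\,\Tutte_G(2,1)\ \le\ |\cT|\ \le\ 2^m\,\Tutte_G(2,1),
\]
and both bounds are attained. A lattice triangulation attains the lower bound if and only if it uses only vertices of $\cC_G$.
\end{theorem}
\begin{proof}
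The bounds follow from Corollary~\ref{cor:dissection} and Lemma~\ref{lem:maxvol}. Good triangulations attain the upper bound, and triangulations that use only vertices attain the lower bound.

Now let a triangulation use a point $p$ that is the midpoint of two vertices $a\ne b$ of $\cC_G$. Some cell $S$ contains $p+t(a-p)$ for all small $t>0$, and $p$ is a vertex of $S$ because cells meet face to face. Let $\lambda$ be the coordinate function of $p$ in the basis $S$. Then $\lambda(a)<1$, and so $\lambda(b)=2-\lambda(a)>1$. Replacing $p$ by $b$ multiplies the volume of $S$ by $\lambda(b)$. By Lemma~\ref{lem:maxvol} we get $\vol(S)<2^n$, so the lower bound is not attained.
\end{proof}

The $h$-polynomial of a triangulation of $\cC_G$ is $h(z)=\sum_\sigma z^{|\sigma|}(1-z)^{n+m-|\sigma|}$, where $\sigma$ runs over all faces including the empty one. For unimodular triangulations it is the $h^\ast$-polynomial, which equals $(1+z)^{m-r}(2z)^r\,\Tutte_G\bigl(\frac{1+3z}{2z},1\bigr)$ by \cite[Theorem~4.3]{BFS}.

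To obtain its counterpart we use a special case of Postnikov's lattice point formula \cite[Theorem~11.3]{Postnikov}. Let $\Delta=\conv\{e_u\mid u\in V\}$, and let $\Delta_f=[e_u,e_v]$ for $f=(u,v)$. For nonnegative integers $k$ and $y_f$,
\begin{equation}\label{eq:postnikov}
\Bigl|\Bigl(k\Delta+\sum_{f\in E}y_f\Delta_f\Bigr)\cap\ZZ^V\Bigr|\ =\ \sum_{F\subseteq E\text{ acyclic}}\binom{k+n-|F|-1}{n-|F|-1}\prod_{f\in F}y_f .
\end{equation}

\begin{theorem}\label{thm:h}
Every lattice triangulation of $\cC_G$ with the smallest number of maximal simplices has the $h$-polynomial
\[
h(z)\ =\ (1+z)^{m-n}\sum_{F\subseteq E\text{ acyclic}}z^{|F|}\ =\ (1+z)^{m-n}\,z^r\,\Tutte_G\Bigl(\frac{1+z}{z},1\Bigr).
\]
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:size} and Lemma~\ref{lem:maxvol}, every maximal simplex is a basis of $L$. Each point of $L\cap\cone\cC_G$ is therefore a positive integer combination of the vertices of a unique face. Writing $\deg p$ for the sum of the entries of $p$, we obtain
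\[
\sum_{p\in L\cap\cone\cC_G}z^{\deg p}\ =\ \frac{h(z)}{(1-z)^{n+m}} .
\]
Write a point of $L$ as $p=\sum_u c_u\,2e_u-\sum_f y_f\we_f$ with $c\in\ZZ^V$ and $y\in\ZZ^E$. By \eqref{eq:root}, it lies in the cone if and only if $c=\sum_{f=(u,v)}(\alpha_fe_u+\beta_fe_v)$ for some $\alpha_f,\beta_f\ge0$ with $\alpha_f+\beta_f\ge y_f$. Put $y_f^+=\max(y_f,0)$. Since no node is isolated, the condition says that
\[
c\in k\Delta+\sum_f y_f^+\Delta_f\qquad\text{with}\qquad k=\sum_uc_u-\sum_fy_f^+\ge0 .
\]
In this case $\deg p=2k+\sum_f|y_f|$. We apply \eqref{eq:postnikov} and sum over $k\ge0$ and $y\in\ZZ^E$. The series becomes
\[
\sum_{F\text{ acyclic}}\frac1{(1-z^2)^{n-|F|}}\Bigl(\frac{z}{(1-z)^2}\Bigr)^{|F|}\Bigl(\frac{1+z}{1-z}\Bigr)^{m-|F|}
=\frac{(1+z)^{m-n}}{(1-z)^{n+m}}\sum_{F\text{ acyclic}}z^{|F|},
\]
as claimed.
\end{proof}

\begin{example}[Trees and cycles]
For a tree with $m\ge1$ edges we get $h(z)=(1+z)^{m-1}$. A smallest triangulation has $2^{m-1}$ cells, compared with $4^m$ for a good one. For the cycle of length $m$ we get $h(z)=(1+z)^m-z^m$, and the two numbers are $2^m-1$ and $4^m-2^m$. For $m=2$ the polytope is a triangular prism. It is cut into three tetrahedra, each of which contains four of the twelve markers.
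\end{example}

\begin{thebibliography}{99}

\bibitem{ABP} N.~Arkani-Hamed, P.~Benincasa and A.~Postnikov, \emph{Cosmological polytopes and the wavefunction of the universe}, arXiv:1709.02813.

\bibitem{AFGV} N.~Arkani-Hamed, C.~Figueiredo, R.~Glew and F.~Vaz\~ao, \emph{Cosmological polytopes and the emergence of time(s)}, arXiv:2611.41424.

\bibitem{BFS} A.~Benjes, K.~Ferry and B.~Schr\"oter, \emph{Good triangulations of cosmological polytopes}, arXiv:2503.13393.

\bibitem{BDFJ} A.~Birkemeyer, T.~Donzelmann, M.~Fink and M.~Juhnke, \emph{On cosmological polytopes, their canonical forms and their duals}, arXiv:2603.03894.

\bibitem{BGJLS} J.~Bruckamp, L.~Goltermann, M.~Juhnke, E.~Landin and L.~Solus, \emph{Ehrhart theory of cosmological polytopes}, arXiv:2412.01602.

\bibitem{DRS} J.~A.~De Loera, J.~Rambau and F.~Santos, \emph{Triangulations: Structures for Algorithms and Applications}, Springer, 2010.

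\bibitem{FG} S.~Forcey and R.~Glew, \emph{Cosmological polytopes are dual to order polytopes}, arXiv:2611.41570.

\bibitem{JSV} M.~Juhnke, L.~Solus and L.~Venturello, \emph{Triangulations of cosmological polytopes}, arXiv:2303.05876.

\bibitem{KP} T.~K\'alm\'an and A.~Postnikov, \emph{Root polytopes, Tutte polynomials, and a duality theorem for bipartite graphs}, Proc. Lond. Math. Soc. 114 (2017), 561--588.

\bibitem{KMeir} M.~Katchalski and A.~Meir, \emph{On empty triangles determined by points in the plane}, Acta Math. Hungar. 51 (1988), 323--328.

\bibitem{KM} L.~K\"uhne and L.~Monin, \emph{Faces of cosmological polytopes}, arXiv:2209.08069.

\bibitem{Postnikov} A.~Postnikov, \emph{Permutohedra, associahedra, and beyond}, Int. Math. Res. Not. IMRN (2009), no.~6, 1026--1106.

\end{thebibliography}

\end{document}
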